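\documentclass{svjour3}
\smartqed

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eb}{\bar{\eth}}
\newcommand{\eo}{\eth_0}
\newcommand{\db}{\bar{\delta}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RE}{\mathop{\mathrm{Re}}}
\newcommand{\IM}{\mathop{\mathrm{Im}}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Electrovacuum fields with a null Killing vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Dautcourt determined the vacuum fields with a null Killing vector. We solve the same problem for the Einstein--Maxwell equations. The new difficulty is that the Killing vector may twist. We prove that, without a cosmological constant, there are then exactly two local solutions: a homogeneous plane wave and a parameter-free field of Petrov type II. No assumption is made about the algebraic type, the eigenrays or further symmetries. If the twist vanishes and the Killing vector is not covariantly constant, the field is a wave on a background of Melvin type and is governed by linear equations. This second part holds for any cosmological constant.
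\end{abstract}

\section{History and summary}

In the early Sixties Dautcourt integrated the vacuum equations under the single assumption that there is a null Killing vector $k^\mu$ \cite{Daut64}. Either $k^\mu$ is covariantly constant and the field is a pp wave, or the metric can be brought into the form
\be \label{daut}
2x_2\,dx_0dx_1 + x_2F\,dx_1^2 + x_2^{-1/2}(dx_2^2+dx_3^2),
\ee
where $F$ solves an axisymmetric Laplace equation. His later account \cite{Daut19} shows that (\ref{daut}) contains the ``twisted gravitational waves'' of \cite{Bini}, and it names the extension beyond vacuum as a remaining task.

The vacuum integration rests on the fact that $k^\mu$ is hypersurface-orthogonal. An electromagnetic field can destroy this property. Kramer \cite{Kram} assumed it, and reduced the Einstein--Maxwell equations to a two-dimensional system from which solutions can be generated. Twist-free waves on the Melvin universe were constructed by Garfinkle and Melvin \cite{GM} and, more generally, by Kadlecov\'a and Krtou\v{s} \cite{KK1,KK2}. Luk\'acs, Perj\'es and Sebesty\'en \cite{LPS} admitted a twisting Killing vector. They obtained a parameter-free solution for which the eigenrays, the principal null curves of $k_{\mu;\nu}$, are geodesic and shear-free. To our knowledge it has not been decided which other twisting solutions exist; for a survey see \cite{ES}.

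We answer this question. Throughout, the fields are smooth, $k^\mu$ has no zeros, and its flow preserves the metric and the source-free Maxwell field. Our main result is that \emph{for zero cosmological constant there are exactly two local Einstein--Maxwell fields with a twisting null Killing vector}, namely (\ref{sol1}) and (\ref{sol2}) below. We claim no novelty for the two metrics. What is new is that there are no others.

Section 2 lists the field equations. Section 3 gives the general twist-free solution with $k_{\mu;\nu}\neq0$, which contains (\ref{daut}). In section 4 the twisting case is reduced to two equations for one function on the Heisenberg group. Section 5 solves this overdetermined system, and section 6 describes the two solutions.

\section{Relation with Kundt's class}

We use the formalism of Newman and Penrose \cite{NP}, with signature $(+---)$ and $\Phi_{ab}=\phi_a\bar\phi_b$. The cosmological constant is called $\Lambda$, so that their scalar curvature variable equals $\Lambda/6$. We take $k^\mu$ as first tetrad vector, $D=k^\mu\partial_\mu=\partial_v$, and Lie-drag the tetrad along it. Then $D$ annihilates all spin coefficients and field components. The conditions $[D,\delta]=[D,\Delta]=0$ give
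\be
\kappa=\sigma=0,\quad \rho=2\epsilon=i\omega,\quad \bar\pi=\bar\alpha+\beta=-\tau,\quad \gamma+\bar\gamma=0 .
\ee
The real function $\omega$ is the twist. The other commutators are
\begin{align}
[\delta,\Delta]&=-\bar\nu D+2\tau\Delta+\bar\lambda\db+(\mu-2\gamma)\delta, \label{c1}\\
[\db,\delta]&=(\bar\mu-\mu)D-2i\omega\Delta+(\tau+2\beta)\db-(\bar\tau+2\bar\beta)\delta. \label{c2}
\end{align}
Equations (4.2b,c,f,i) of \cite{NP} yield $\Psi_0=0$ and
\begin{gather}
\Psi_1=-i\omega\tau-\Phi_{01},\qquad \Psi_2=|\tau|^2+\Lambda/6-\Phi_{11}-\tfrac i2\Delta\omega,\nn\\
\Psi_3=\Delta\bar\tau+2\gamma\bar\tau+i\omega\nu-\Phi_{21}. \label{weyl}
\end{gather}
With these values, equations (4.2a,k,p,q,l,m,n) become, in this order,
\begin{align}
\omega^2&=|\phi_0|^2, \label{F0}\\
i\delta\omega&=2i\omega\tau+2\phi_0\bar\phi_1, \label{F1}\\
\delta\tau&=i\omega\bar\lambda+2(\tau+\beta)\tau+\phi_0\bar\phi_2, \label{F2}\\
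\db\tau&=\tfrac i2\Delta\omega+i\omega\bar\mu-2\bar\beta\tau+|\tau|^2-|\phi_1|^2+\Lambda/2, \label{F3}\\
\delta\alpha-\db\beta&=\tfrac i2\omega(3\mu-\bar\mu+4\gamma)+\tfrac i2\Delta\omega+|\alpha|^2+|\beta|^2\nn\\
&\qquad-2\alpha\beta-|\tau|^2+2|\phi_1|^2, \label{F4}\\
\delta\lambda-\db\mu+\Delta\bar\tau&=i\omega\nu-(2\mu-\bar\mu+2\gamma)\bar\tau-(\tau+4\beta)\lambda+2\phi_2\bar\phi_1, \label{F5}\\
\delta\nu-\Delta\mu&=\mu^2+|\lambda|^2+\bar\nu\bar\tau+2(\tau-\beta)\nu+|\phi_2|^2. \label{F6}
\end{align}
They fix every component of the Ricci tensor. For a tetrad with the commutators above they are therefore equivalent to Einstein's equations. Maxwell's equations read
\begin{align}
\db\phi_0&=(\bar\tau+2\alpha)\phi_0-2i\omega\phi_1, \label{M1}\\
\db\phi_1&=\lambda\phi_0+2\bar\tau\phi_1, \label{M2}\\
\delta\phi_1-\Delta\phi_0&=(\mu-2\gamma)\phi_0+2\tau\phi_1, \label{M3}\\
\delta\phi_2-\Delta\phi_1&=-\nu\phi_0+2\mu\phi_1+(\tau-2\beta)\phi_2. \label{M4}
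\end{align}
By (\ref{F0}), the Killing congruence is of Kundt type precisely if it is aligned with the Maxwell field.

\section{Twist-free fields}

Let $\omega=\phi_0=0$. If also $\tau=0$ on an open set, $k^\mu$ is covariantly constant there. For $\Lambda=0$, (\ref{F3}) then gives $\phi_1=0$, and we have the familiar pp waves with a null Maxwell field \cite{ES}. We now assume $\tau\neq0$ and leave $\Lambda$ arbitrary.

Write $k_\mu dx^\mu=r^2du$. Applying (\ref{c1}) to $u$ gives $\tau=-\delta\ln r$. After a spin we have $\delta r=\sqrt{V/2}$ with $V>0$, so that $\tau$ is real and $\tau^2=V/(2r^2)$. From (\ref{M2}) and (\ref{M3}),
\be
\phi_1=Q(u)/r^2
\ee
with a complex function $Q$. Adding (\ref{F2}) to the conjugate of (\ref{F3}) we get
\[
2\delta\tau=3\tau^2-|Q|^2/r^4+\Lambda/2 .
\]
The right-hand side is real. Hence $\tau$ depends only on $r$ and $u$, and $2\delta\tau=-r\partial_r(\tau^2)$. Integration gives, with a real function $M(u)$,
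\be \label{V}
V=\frac{2M(u)}{r}-\frac{2|Q(u)|^2}{r^2}-\frac{\Lambda r^2}{3}.
\ee
Equation (\ref{F2}) now says $\tau+2\beta=\delta\ln\sqrt V$. The metric of the wave surfaces can be written $dr^2/V+G^2dy^2$, and (\ref{c2}) shows that $\partial_r\ln G=\partial_r\ln\sqrt V$. We redefine $y$ to reach $G=\sqrt V$, and remove the term $du\,dr$ by a shift of $v$. Thus
\be \label{free}
ds^2=2r^2du\,(dv+a\,dy+H\,du)-\frac{dr^2}{V}-V\,dy^2,
\ee
where $a$ and $H$ depend on $u,r,y$. For the tetrad
\[
\Delta=r^{-2}(\partial_u-H\partial_v),\qquad \delta=(2V)^{-1/2}\,[V\partial_r+i(\partial_y-a\partial_v)]
\]
the commutators give
\be
\lambda=-\frac{V_{,u}}{2r^2V},\quad \mu=2\gamma=\frac{iB}{r^4},\quad
\nu=\frac{VH_{,r}-iH_{,y}+ia_{,u}}{r^2\sqrt{2V}},
\ee
with $B=\frac12r^4a_{,r}$. Equation (\ref{F4}) reduces to $V/(2r^2)-V_{,rr}/4=2|Q|^2/r^4$, which follows from (\ref{V}). Put $\psi=r^2\sqrt{V/2}\,\phi_2$, and let a prime denote $d/du$. Then (\ref{M4}) and (\ref{F5}) become
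\begin{align}
V\psi_{,r}+i\psi_{,y}&=V\,(Q'/r^2+2iQB/r^4), \label{psi}\\
B_{,y}+iVB_{,r}+4\bar Q\psi&=M'-2(|Q|^2)'/r. \label{B1}
\end{align}
The imaginary part of (\ref{F6}) is an identity, and its real part is
\be \label{H}
\frac{(r^2VH_{,r})_{,r}}{r^2}+\frac{H_{,yy}}{V}
=\frac{a_{,uy}}{V}-\frac{2B^2}{r^6}+\frac{V_{,u}^2}{2r^2V^2}+\frac{4|\psi|^2}{r^2V}.
\ee
Where $Q\neq0$, (\ref{B1}) determines $\psi$, and (\ref{psi}) turns into the real equation
\be \label{B2}
(VB_{,r})_{,r}+\frac{B_{,yy}}{V}+\frac{8|Q|^2}{r^4}B=-\frac{4\IM(\bar QQ')}{r^2}.
\ee
Where $Q$ vanishes identically, $B-M'y$ is a function of $u$ alone, and $\psi$ is holomorphic in $\int dr/V+iy$.

We conclude: \emph{for every $\Lambda$, the Einstein--Maxwell fields with a twist-free null Killing vector and $k_{\mu;\nu}\neq0$ are locally given by (\ref{free}) and (\ref{V}). The functions $M(u)$ and $Q(u)$ are arbitrary. One first solves the linear system (\ref{psi}), (\ref{B1}), and then the linear equation (\ref{H}).}

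For $\Lambda=Q=\psi=a=0$ and $M=1/8$, the substitution $x_2=r^2$, $x_3=y/2$ leads to (\ref{daut}), apart from the signature. Constant $M$ and $Q$ give the backgrounds of Melvin type used in \cite{GM,KK1,KK2}. The case $Q=\psi=0$ covers the waves with a cosmological constant considered in \cite{Fir}.

\section{The twisting case in adapted coordinates}

From now on $\Lambda=0$ and $\omega\neq0$. Interchanging $\delta$ and $\db$ if necessary, we have $\omega>0$. Because of (\ref{F0}), a null rotation about $k^\mu$ and a spin achieve
\be
\phi_1=0,\qquad \phi_0=\omega .
\ee
Equations (\ref{F1}) and (\ref{M1})--(\ref{M3}) then give
\be \label{spin}
\delta\ln\omega=2\tau,\quad \alpha=\tfrac12\bar\tau,\quad \beta=-\tfrac32\tau,\quad \lambda=0,\quad \Delta\ln\omega=2\gamma-\mu .
\ee
In particular $2\gamma=i\IM\mu$. On the three-dimensional space of Killing orbits we introduce $Z=\delta/\omega$ and $T=\Delta/\omega$. By (\ref{c1}), (\ref{c2}) and (\ref{spin}),
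\be
[Z,\bar Z]=2iT,\qquad [Z,T]=0 .
\ee
This is the Heisenberg algebra. So there are local coordinates $(z,\bar z,t)$, with any prescribed values at a given point, such that
\be
Z=\partial_z-i\bar z\,\partial_t,\qquad T=\partial_t .
\ee
Let $\theta=dt+i(\bar z\,dz-z\,d\bar z)$. The coframe dual to $(D,\Delta,\delta,\db)$ has the form $(\eta,\theta/\omega,dz/\omega,d\bar z/\omega)$, and
\begin{gather}
ds^2=2\omega^{-1}\theta\,\eta-2\omega^{-2}dz\,d\bar z, \label{met}\\
\omega^2d\eta=-2i\IM\mu\;dz\wedge d\bar z+(\bar\nu\,dz+\nu\,d\bar z)\wedge\theta . \label{deta}
\end{gather}

We express everything through
\be
f=\omega^{-1/2},\qquad p=f^{-2}Zf,\qquad q=f^{-3}Tf,\qquad A=-\tfrac12ZZ\omega .
\ee
Then $\tau=-p/f$ and $\RE\mu=2q$. Equation (\ref{F3}) reads $\db\tau=4|\tau|^2+\omega\IM\mu+i\omega q$. Inserting it into (\ref{F4}) gives $\omega\IM\mu=-|\tau|^2$. Together with (\ref{F2}) we have
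\be \label{mu}
\mu=2q-i|p|^2,\qquad \phi_2=\bar p^2-\bar A .
\ee
What remains of (\ref{F3}) is $\bar ZZf=-iTf$, that is, the linear equation
\be \label{lap}
(Z\bar Z+\bar ZZ)f=0 .
\ee

For the remaining field equations it pays to use derivatives adapted to the contact form $k_\mu dx^\mu=f^2\theta$. Up to normalization they are those of pseudohermitian geometry \cite{Web}, with $A$ as the torsion, but we derive what we need. Put
\[
L=f^{-1}Z,\qquad L_0=f^{-2}T-i(p\bar L-\bar pL).
\]
Using (\ref{lap}), one finds
\begin{gather*}
Lp=A+p^2,\qquad \bar Lp=-2|p|^2-iq,\\
[L,\bar L]=2iL_0-3p\bar L+3\bar pL,\qquad [L,L_0]=-iA\bar L-3i|p|^2L .
\end{gather*}
We give $f,q$ the spin weight $0$, $p$ the weight $1$ and $A$ the weight $2$. Weights add in products and change sign under conjugation. On a quantity of weight $j$ we define
\be
\eth=L-3jp,\qquad \eb=\bar L+3j\bar p,\qquad \eo=L_0-3ij|p|^2 .
\ee
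These operators obey the product rule and change the weight by $+1$, $-1$ and $0$. We have $\eth f=pf$, $\eo f=qf$, $\Delta=\eo+ip\eb-i\bar p\eth-3ij|p|^2$, and
\begin{gather}
\eth p=A-2p^2,\qquad \eb p=|p|^2-iq,\qquad \eth|p|^2=A\bar p+p(iq-|p|^2), \label{dp}\\
[\eth,\eb]=2i\eo, \label{K1}\\
[\eth,\eo]=-iA\eb+3j\,(\eo p-i\eth|p|^2+iA\bar p).\nn
\end{gather}
Define $b=\frac13\eb A$. We apply the last commutator to $\ln f$, and (\ref{K1}) to $p$. This gives
\be \label{dq}
\eth q=\eo p-iA\bar p,\qquad \eo p=ib-pq-ip|p|^2 .
\ee
The last commutator and its conjugate therefore simplify to
\be \label{K2}
[\eth,\eo]=-iA\eb+3ijb,\qquad [\eb,\eo]=i\bar A\eth+3ij\bar b .
\ee
Applied to $p$, they yield the identities
\be \label{id}
\eo A=i\eth b,\qquad \eb b=|A|^2-\Gamma ,
\ee
where $\Gamma$ is the real quantity
\be
\Gamma=\eo q+q^2-p\bar b-\bar pb-|p|^4 .
\ee

We return to the field equations. From (\ref{dp}) and (\ref{dq}),
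\begin{align*}
f\,\Delta\bar\tau&=i\bar b-ip\bar A+(q-i|p|^2)\bar p,\\
f\,\db\mu&=-2i\bar b+ip\bar A-3(q-i|p|^2)\bar p .
\end{align*}
Hence (\ref{F5}) is equivalent to
\be \label{nu}
\nu=fN,\qquad N=3\bar b-2p\bar A-2iq\bar p .
\ee
Maxwell's equation (\ref{M4}) reads $\eth\phi_2-2p\phi_2=-N$ and is satisfied identically. For (\ref{F6}) we compute
\begin{align*}
\delta\nu-5\tau\nu-\bar\nu\bar\tau&=\eth N+3pN+\bar p\bar N\\
&=3\eth\bar b-2|A|^2-2\bar Ap^2-4A\bar p^2+3p\bar b+5\bar pb\\
&\qquad-2|p|^4+2q^2-4iq|p|^2,\\
\Delta\mu&=2\eo q+3\bar pb+p\bar b-3A\bar p^2-\bar Ap^2-4|p|^4,\\
\mu^2+|\phi_2|^2&=4q^2-4iq|p|^2+|A|^2-A\bar p^2-\bar Ap^2 .
\end{align*}
Thus (\ref{F6}) says $3(\eth\bar b-|A|^2)=2\Gamma$. By (\ref{id}) the left-hand side equals $-3\Gamma$. So \emph{the field equations reduce to (\ref{lap}) and $\Gamma=0$}, two equations of second order for the single function $f$.

\section{Solving the remaining field equations}

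With $\Gamma=0$, the variables $p$ and $q$ drop out of (\ref{id}). Writing $C=\eth A$ and $E=\eth b$, we are left with
\be \label{sys}
\eb A=3b,\qquad \eb b=|A|^2,\qquad \eo A=iE
\ee
and the commutators (\ref{K1}), (\ref{K2}). We show that this system forces $A=0$. Suppose it does not. By the second equation, $b$ cannot vanish on an open set where $A\neq0$. We may therefore work on a connected open set where $Ab\neq0$.

\subsection*{Integrability conditions}

We apply $[\eth,\eb]$ to $A$ and $b$, and $[\eb,\eo]$ to $A$. The results are
\[
\eb C=5E,\quad \bar AC+3A\bar b-\eb E=2i\eo b,\quad \eb E+3i\eo b=\bar AC+6A\bar b .
\]
The last two can be solved:
\be \label{i1}
\eo b=-3iA\bar b,\qquad \eb E=\bar AC-3A\bar b .
\ee
Next, $[\eth,\eo]$ applied to $A$ and $b$, and $[\eb,\eo]$ applied to $b$, give
\begin{gather}
\eo C=i\eth E-3iAb,\qquad \eo E=-3i\bar bC-2iA|A|^2-3ib^2, \label{i2}\\
\bar AE+A\bar E+6|b|^2=0 . \label{i3}
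\end{gather}
The $\eth$-derivative of (\ref{i3}) is
\be \label{i4}
\bar A\,\eth E=-9\bar bE-C\bar E-A^2\bar C-3|A|^2b .
\ee
Its $\eo$-derivative is $\IM(\bar A\bar bC-5\bar Ab^2)=0$. This means that
\be \label{i5}
\bar AC+5A\bar b=\varkappa\,b
\ee
with a real function $\varkappa$. Applying $\eb$ to (\ref{i5}) and using (\ref{i3}), we get
\be \label{i6}
\eth\varkappa=hb,\qquad h=(|C|^2-\varkappa|A|^2)/|b|^2-15 ,
\ee
where $h$ is real.

The system has now closed. We introduce four real variables $X>0$, $K$, $W$, $\vartheta$ by
\be
X=\frac{|b|^2}{|A|^3},\quad K=\frac{\varkappa}{|A|},\quad \frac{\bar AE}{|A|^3}=-3X+iW,\quad
\zeta=e^{i\vartheta}=\frac{\bar Ab^2}{|A||b|^2},
\ee
and write $\zeta=c+is$. Let $\DD=(|A|/b)\,\eth$, and let a dot denote $|A|^{-1}\eo$. All formulas are homogeneous, so after the differentiations they may be evaluated with $A=1$. Then $b^2=X\zeta$, $C=b(K-5\bar\zeta)$, $E=-3X+iW$, and
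\[
h=K^2-10Kc+10-K/X .
\]
From (\ref{sys}) and (\ref{i4})--(\ref{i6}) we obtain $\DD\ln|A|=K/2-\bar\zeta$ and
\begin{align}
\DD X&=1+iW\bar\zeta-\tfrac32XK,\nn\\
\DD\ln\zeta&=(iW\bar\zeta-1)/X+\bar\zeta-\tfrac12K,\nn\\
\DD K&=h-\tfrac12K^2+K\bar\zeta,\nn\\
g\equiv i\DD W&=5-\bar\zeta(6X+5iW+K)+K(3X-\tfrac i2W). \label{tab}
\end{align}
Similarly (\ref{sys}), (\ref{i1}) and (\ref{i2}) give $(\ln|A|)\dot{\;}=-W$ and
\begin{gather}
\dot X=X(3W-6s),\qquad \dot\vartheta=3X-6c,\nn\\
\dot W=2W^2-9X^2-2-3X(K-4c). \label{flow}
\end{gather}

\subsection*{Four algebraic relations}

The $\eo$-derivative of (\ref{i5}), evaluated with (\ref{i2}) and (\ref{i4}), is
\[
\dot K-KW=2i\,[\,K(3X+iW)+\bar\zeta(K-9X-7iW)+7\,].
\]
Its imaginary and real parts are
\begin{gather}
7Ws=U,\qquad U\equiv 3XK+c(K-9X)+7, \label{r0}\\
\dot K=W(14c-K)+2Ks-18Xs . \label{Kdot}
\end{gather}
We differentiate (\ref{r0}) with (\ref{flow}) and (\ref{Kdot}), and replace the term $14sW^2$ by $2WU$. This gives
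\be \label{r1}
W(3Kc-12Xc-56c^2+14)=s\,(36X^2+6XK-102Xc+8Kc+14).
\ee

Next we apply (\ref{K1}) to $\varkappa$. By (\ref{i6}), the result is $\dot K-KW=X\IM\DD h$. From (\ref{tab}),
\[
X\IM\DD h=Ks\,(3XK+11-10Ws)+KWc/X .
\]
Comparison with (\ref{Kdot}) gives
\be \label{r2}
W(14c-2K+10Ks^2-Kc/X)=s\,(3XK^2+18X+9K).
\ee

Finally we apply (\ref{K1}) to $W$. Since $\eb W=i\bar b\bar g/|A|$, we have
\[
\dot W=\RE\,[\,X\DD\bar g+(1-\tfrac12XK+X\bar\zeta)\,\bar g\,],
\]
where
\begin{align*}
\DD\bar g={}&-(6X-5iW+K)\,\DD\zeta+(3K-6\zeta)\,\DD X\\
&+(5\zeta+\tfrac12K)\,g+(3X+\tfrac i2W-\zeta)\,\DD K .
\end{align*}
Inserting (\ref{tab}) we find
\begin{align*}
\dot W={}&-5W^2+9XKWs-3X^2(K^2-Kc+4)\\
&+XK(5-10s^2)+14Xc+Kc+5 .
\end{align*}
Comparison with (\ref{flow}) gives
\begin{gather}
7W^2-9XKWs+S=0, \label{r3}\\
S\equiv3X^2(K^2-Kc+1)+XK(10s^2-8)-2Xc-Kc-7 .\nn
\end{gather}

\subsection*{Elimination}

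We multiply (\ref{r1}), (\ref{r2}), (\ref{r3}) by $7s$, $7sX$, $7s^2$, respectively, and use (\ref{r0}). It follows that $X,K,c$ satisfy $P_1=P_2=P_3=0$, with
\begin{align*}
P_1&=U(3Kc-12Xc-56c^2+14)\\
&\qquad-7s^2(36X^2+6XK-102Xc+8Kc+14),\\
P_2&=U(14Xc-2XK+10XKs^2-Kc)-7s^2X(3XK^2+18X+9K),\\
P_3&=U^2+s^2(7S-9XKU).
\end{align*}
Here $s^2=1-c^2$. The $P_i$ have integer coefficients and are at most quadratic in each of $X$ and $K$. We regard them as forms of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$, depending on the parameter $c$.

We use the main theorem of elimination theory, which states that a projective morphism is closed (\cite{Hart}, Theorem II.4.9). It provides polynomials $r_1,\dots,r_n\in\mathbb Z[c]$ with the following property. Over any algebraically closed field, the three forms have a common zero for $c=c_0$ if and only if all $r_i(c_0)$ vanish. To see that some $r_i$ is not the zero polynomial, it suffices to exhibit one field and one value $c_0$ without a common zero.

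We take $c_0=2$ and the algebraic closure of the field with five elements. Then $s^2=2$ and $U=3XK+2K+2X+2$, and
\begin{align*}
2P_1&=(X-1)K^2+(X^2+1)K+X^2+X-2,\\
P_2&=(2X^2+1)K^2+(2X+1)K+X-X^2,\\
P_3&=(X+1)(K-1)(2XK-X-K-1).
\end{align*}
The factors of $P_3$ have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Its zero set, including the points at infinity, thus consists of three rational curves.

On $X=-1$ we have $P_2=3(K-1)^2$, while $2P_1=-2(K^2-K+1)$ does not vanish at $K=1$.

On $K=1$ we have $P_2=(X+1)(X+2)$, while $2P_1=2(X^2+X-1)$ does not vanish at $X=-1$ or $X=-2$.

On the third curve $X=(K+1)/(2K-1)$, and
\begin{align*}
(2K-1)^2P_2&=(K+1)(K^3+2K^2-2),\\
4(2K-1)^2P_1&=K^4+2K^2+K+1\\
&=(K-2)(K^3+2K^2-2)+(K+1)(K+2).
\end{align*}
The cubic factor vanishes neither at $K=-1$ nor at $K=-2$. Hence the two quartics are coprime.

In all three cases the restriction of $P_2$ has full degree, so there is no common zero at infinity either. Therefore some $r_i$ is a non-zero polynomial.

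For our real solution, $r_i(\cos\vartheta)=0$ at every point. So $\vartheta$ is constant. Now (\ref{flow}) gives in turn $X=2c$, $W=2s$ and $6cK=6-20c^2$. With these values, (\ref{r0}) reduces to $\frac{82}{3}c^2=0$. This contradicts $X>0$. We have proved that
\be
A=b=0 .
\ee

\subsection*{The two solutions}

Equations (\ref{dp}), (\ref{dq}) and $\Gamma=0$ now express all first derivatives of $f,p,q$ through $f,p,q$. A solution is therefore fixed by the values of $f$, $Zf$ and $Tf$ at one point.

Any positive constant is a solution. Further, let
\be
w=|z|^2+it,\qquad\text{so that}\qquad Zw=2\bar z,\quad Z\bar w=0 .
\ee
Then $f=f_0/|w|$, with a constant $f_0>0$, satisfies (\ref{lap}) and $ZZf^{-2}=0$. By (\ref{id}) it also satisfies $\Gamma=0$. For this function
\be \label{jet}
Z\ln f=-\bar z/w,\qquad |Z\ln f|^2+iT\ln f=1/w .
\ee
Given any values $(Z\ln f,T\ln f)\neq(0,0)$, equations (\ref{jet}) determine $w$ and $z$, and these obey $\RE w=|z|^2$. We may assign the resulting coordinates to the chosen point, and adjust $f_0$ to the value of $f$ there. Hence every solution is either constant or equal to $f_0/|w|$.

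Multiplying $k^\mu$ by a constant $\ell>0$ sends $(\omega,z,t)$ to $(\ell\omega,\ell z,\ell^2t)$. This reduces the two cases to $\omega=1$ and $\omega=|w|^2$. For $\omega=1$ we have $d\eta=0$, and
\be \label{sol1}
ds^2=2\theta\,dv-2\,dz\,d\bar z,\qquad \phi_0=1,\quad\phi_1=\phi_2=0 .
\ee
For $\omega=|w|^2$, equations (\ref{mu}) and (\ref{nu}) give
\[
\tau=\bar z\bar w,\qquad \mu=-2t-i|z|^2,\qquad \nu=-2itz/\bar w .
\]
With $w=Re^{i\chi}$ and $\varphi=\arg z$, equation (\ref{deta}) becomes
\[
d\eta=2R^{-3}\sin^2\!\chi\;dR\wedge d\chi-d(R^{-2}\cos^2\!\chi)\wedge d\varphi .
\]
Integrating, we arrive at
\begin{gather}
ds^2=\frac{2\theta}{R^2}\left(dv-\frac{\cos^2\!\chi\,d\varphi+\sin^2\!\chi\,d\chi}{R^2}\right)-\frac{2\,dz\,d\bar z}{R^4},\nn\\
\phi_0=|w|^2,\qquad\phi_1=0,\qquad\phi_2=z^2w/\bar w . \label{sol2}
\end{gather}
In both cases the Maxwell components refer to the tetrad of (\ref{met}). This tetrad has the spin coefficients found in section 4, so all of (\ref{F0})--(\ref{M4}) hold.

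The result is: \emph{near every point at which its null Killing vector twists, an Einstein--Maxwell field with $\Lambda=0$ is given by (\ref{sol1}) or by (\ref{sol2}), with $k^\mu\partial_\mu$ a constant multiple of $\partial_v$.}

\section{Properties of the solutions}

The substitution $z=e^{-iv}\tilde z$ turns (\ref{sol1}) into
\be
ds^2=2\,dv\,(dt+|\tilde z|^2dv)-2\,d\tilde z\,d\bar{\tilde z}.
\ee
This is the conformally flat homogeneous plane wave, also known as the Nappi--Witten metric \cite{NW}. Its covariantly constant vector is $\partial_t$. The twisting Killing vector is a different one, namely a translation in $v$ combined with a rotation of the wave surfaces.

For (\ref{sol2}), equations (\ref{weyl}) and (4.2j) of \cite{NP} give
\begin{gather*}
\Psi_1=-i|w|^2\bar z\bar w,\qquad\Psi_2=|w|^2\bar w,\\
\Psi_3=3tzw,\qquad\Psi_4=2z^2(|z|^2+3it)\,w/\bar w .
\end{gather*}
The Weyl invariants are $I=3|w|^4w^2$ and $J=|w|^6w^3$. They satisfy $I^3=27J^2\neq0$, and they diverge for $R\to\infty$. Off the axis $z=0$ the Killing vector is a simple principal null direction, so the Petrov type is II. On the axis it is D. The Maxwell invariant is $\phi_0\phi_2-\phi_1^2=z^2w^2$.

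The connection with \cite{LPS} is as follows. In the setting of section 4, the kernel of $k_{\mu;\nu}$ contains a second null direction, which projects onto $L_0$. It arises from $\Delta$ by a null rotation with parameter $if\bar p$, and this rotation changes $\lambda$ into $i\bar A$. Thus $A$ measures the shear of the eigenrays, and section 5 shows that shearing eigenrays cannot occur. By the classification, the parameter-free solution of \cite{LPS} must be one of our two, and its non-null Maxwell field points to (\ref{sol2}). We have not worked out the coordinate transformation.

Twisting and twist-free regions cannot be joined. This is clear for (\ref{sol1}), where $\omega$ is constant. For (\ref{sol2}), suppose that $\omega\to0$ along a curve which ends at a regular point, and choose a smooth Lie-dragged tetrad near that point. In this tetrad $|\phi_0|=\omega$, $\phi_2$ is bounded, and $\phi_0\phi_2-\phi_1^2=O(\omega^{3/2})$. Hence $\phi_1=O(\omega^{1/2})$, and the null rotation to the adapted tetrad has a parameter $O(\omega^{-1/2})$. In the adapted tetrad $\delta\omega=2\omega\tau=O(\omega^{7/4})$ and $\Delta\omega=2t\omega=O(\omega^{3/2})$. All derivatives of $\omega$ along the smooth tetrad are therefore $O(\omega)$. By Gronwall's inequality, $\omega$ cannot reach zero. So \emph{in a connected solution with $\Lambda=0$ the twist vanishes either everywhere or nowhere}.

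\section{Final remarks}

For $\Lambda=0$ the local classification is now complete. On an open dense set, an Einstein--Maxwell field with a null Killing vector is locally a pp wave, a wave of the form (\ref{free}), or one of the two solutions (\ref{sol1}) and (\ref{sol2}). The twist-free classes contain arbitrary functions, as in vacuum. The twisting class does not even contain a parameter.

Two neighbouring questions are not settled here. One is the twisting case with $\Lambda\neq0$. The Heisenberg coordinates still exist, since (\ref{spin}) does not involve $\Lambda$, but $p$ and $q$ no longer drop out of the integrability conditions. The other concerns Maxwell fields which do not share the symmetry of the metric, and which the flow of a twisting $k^\mu$ changes by a duality rotation.

\end{document}
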